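\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{thx}{Theorem}
\renewcommand{\thethx}{\Alph{thx}}
\newtheorem{corx}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Met}{\mathscr{H}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\parskip1ex
\title[The Donaldson functional at and beyond mean curvature one]
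{The Donaldson Functional at and beyond Mean Curvature One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lucia and Tarantello proved that the Donaldson functional $\Dcal_\lambda$, attached to a closed Riemann surface and a cohomology class dual to holomorphic $k$-differentials, has exactly one critical point when $\lambda>0$. For $k=2$ its critical points describe immersions of constant mean curvature $c$ in hyperbolic three-manifolds, with $\lambda=1-c^2$. In this paper we settle the limiting case $\lambda=0$ for every genus, every $k\ge2$ and every class. We decide when $\Dcal_0$ is bounded from below and when it has a critical point, and we describe its critical set, which may have dimension $0$, $1$ or $3$. When there is no critical point, we identify the blow-up points, the masses, the rate and the limiting cone metric of the minimizers as $\lambda\searrow0$. When there is one, we continue the minimizers to $\lambda<0$, and for generic classes we find a second solution there.
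\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how far the existence and uniqueness theorem of Huang--Lucia--Tarantello (\cite{HLT}) extends once the Donaldson functional ceases to be coercive. Geometrically, this is the question of which data correspond to immersions of a closed surface in hyperbolic three-manifolds with constant mean curvature (CMC) $c$, when $|c|\ge1$.

We fix a closed Riemann surface $X$ of genus $g\ge2$, with hyperbolic metric $g_X$, and an integer $k\ge2$. We set
\[
m=k-1,\qquad n=m(g-1),\qquad E=(T^{1,0}_X)^{\otimes m}.
\]
Given a class $[\beta]\in\mathcal H^{0,1}(X,E)$ with harmonic representative $\beta_0$, and $\lambda\in\R$, the Donaldson functional is
\begin{equation}\label{df}
\Dcal_\lambda(u,\eta)=\int_X\Big\{\frac14|\nabla u|^2-u+\lambda e^u+4\|\beta_0+\db\eta\|^2e^{mu}\Big\}\,dA .
\end{equation}
It is smooth on $\V=H^1(X)\times W^{1,p}(X,E)$, $p>2$, and its critical points are the solutions of
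\begin{equation}\label{sys}
\left\{\begin{gathered}
\Delta u+2-2\lambda e^u-8m\|\beta_0+\db\eta\|^2e^{mu}=0,\\
\db\big(e^{mu}\ast(\beta_0+\db\eta)\big)=0 .
\end{gathered}\right.
\end{equation}
For $k=2$ and $\lambda=1-c^2$, these are the Gauss--Codazzi equations of a CMC $c$ immersion of $X$ in a germ of hyperbolic three-manifolds, with induced metric $e^ug_X$. Following a proposal of Gon\c{c}alves--Uhlenbeck (\cite{GU}), it is shown in \cite{HLT} that for $\lambda>0$ the functional has a unique critical point $(u_\lambda,\eta_\lambda)$, its global minimum. The authors then ask for which classes $\Dcal_0$ is bounded from below, when its infimum is attained, and how $(u_\lambda,\eta_\lambda)$ behaves as $\lambda\searrow0$.

These questions have been approached by blow-up analysis, mostly for $k=2$. Tarantello (\cite{Tar}) solved \eqref{sys} with $\lambda=0$ in genus two, for classes off the image of the Kodaira map. Tarantello--Trapani (\cite{TT1}) reduced the excluded set to the six Weierstrass classes and treated genus three. In \cite{TT2} they obtained existence in every genus outside an analytic subvariety of codimension at least $g-1$. These are sufficient conditions; in genus two their necessity is conjectured in \cite{TT2}. For $\lambda<0$, existence near $\lambda=0$ is anticipated in \cite{Tar}.

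Our answers depend on one integer. Let $\Cal_k(X)$ be the space of holomorphic $k$-differentials, and $(q,\beta)$ the Serre pairing. For an effective divisor $D$, let $Q(D)=\{q\in\Cal_k(X):\operatorname{div}q\ge D\}$, and define
\begin{equation}\label{d}
d=d([\beta])=\min\big\{\deg D:\ (q,\beta)=0\ \text{ for all } q\in Q(D)\big\}.
\end{equation}
A divisor attaining the minimum is called \emph{minimal}. We call $[\beta]$
\begin{itemize}
\item \emph{stable}, if $d>n$;
\item \emph{split}, if $d=n$ and there is more than one minimal divisor;
\item \emph{exceptional}, in all other cases.
\end{itemize}
An exceptional class has exactly one minimal divisor (Lemma~\ref{cases}). The classes that are not stable lie in a set of complex dimension at most $2n$, in a space of dimension $2n+g-1$.

\begin{thx}\label{A}
For all $g\ge2$, $k\ge2$ and $[\beta]\in\mathcal H^{0,1}(X,E)$:
\begin{enumerate}[\rm(i)]
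\item $\Dcal_0$ is bounded from below if and only if $d\ge n$.
\item $\Dcal_0$ has a critical point if and only if $[\beta]$ is not exceptional. Every critical point is smooth and is a global minimum.
\item If $[\beta]$ is stable, the critical point is unique. If $[\beta]$ is split, the critical set is diffeomorphic to $\R$ when there are exactly two minimal divisors, and to $\R^3$ otherwise.
\end{enumerate}
\end{thx}

Part (iii) corrects a statement in the literature. It is asserted in \cite[\S1.1]{Tar}, and used in \cite{TT2}, that $\Dcal_0$ has at most one critical point. This fails precisely for split classes; an elementary example is given in Remark~\ref{example}. The existence results of those papers are consistent with ours.

Our second theorem describes the minimizers as $\lambda\searrow0$. The substitution
\begin{equation}\label{scale}
(u,\ \eta,\ \lambda,\ \beta_0)\longmapsto\big(u-\tfrac2m\log t,\ t\eta,\ t^{2/m}\lambda,\ t\beta_0\big),\qquad t>0,
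\end{equation}
preserves \eqref{sys}. So the theorem equally describes the minimizers of $\Dcal_1$ along the ray $[t\beta]$ as $t\to\infty$.

\begin{thx}\label{B}
\begin{enumerate}[\rm(i)]
\item Suppose $[\beta]$ is not exceptional. Then the minimizers $(u_\lambda,\eta_\lambda)$ extend to a family of solutions of \eqref{sys} depending smoothly on $\lambda\in(-\lambda_0,\lambda_0)$, for some $\lambda_0>0$. The solution at $\lambda=0$ is the unique critical point of $\Dcal_0$ of least area $\int_Xe^u\,dA$.
\item Suppose $[\beta]$ is exceptional, with minimal divisor $D=\sum d_x\,x$. Let $\nu=1$ if $d<n$, and $\nu=1/k$ if $d=n$. Then, as $\lambda\searrow0$,
\begin{gather*}
\lambda^\nu e^{u_\lambda}\to e^{U_0}\quad\text{in } L^1(X)\text{ and in } C^\infty_{\rm loc}(X\setminus\supp D),\\
8m^2\|\beta_0+\db\eta_\lambda\|^2e^{mu_\lambda}\,dA\rightharpoonup 8\pi\sum_x d_x\,\delta_x\quad\text{as measures}.
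\end{gather*}
The metric $e^{U_0}g_X$ has cone angle $2\pi(1+2d_x/m)$ at each $x$. It is hyperbolic if $d<n$ and flat if $d=n$. Moreover, for some $C\in\R$ and $C'>0$,
\[
\min\Dcal_\lambda=\begin{cases}\frac{4\pi(n-d)}{m}\log\lambda+C+o(1), & d<n,\\[2pt]
\inf\Dcal_0+(C'+o(1))\,\lambda^{(k-1)/k}, & d=n.\end{cases}
\]
\end{enumerate}
\end{thx}

Thus the blow-up points and their masses are read off from $[\beta]$, and no passage to a subsequence is needed. Part (i) already provides solutions with $\lambda<0$, and the next result says more about that range. For $k=2$, let
\[
\|[\beta]\|_T=\sup\Big\{|(q,\beta)|:\ q\in\Cal_2(X),\ \int_X\|q\|\,dA=1\Big\}
\]
be the Teichm\"uller norm.

\begin{thx}\label{C}
\begin{enumerate}[\rm(i)]
\item If $[\beta]$ is stable, then for every $\lambda<0$ close enough to $0$ the functional $\Dcal_\lambda$ has at least two critical points, one of which is a local minimum.
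\item If $k=2$ and $[\beta]$ is not stable, then $\Dcal_\lambda$ has no local minimum for any $\lambda<0$.
\item If $k=2$ and $\lambda\le-4\|[\beta]\|_T^2$, then $\Dcal_\lambda$ has no critical point.
\end{enumerate}
\end{thx}

Theorems~\ref{A} and~\ref{B} give a complete answer for $\lambda\ge0$. For $\lambda<0$ we do not obtain a complete classification; what is missing is stated in \S\ref{final}.

We mention three consequences. The first shows that the parametrization in \cite{HLT} holds exactly for $|c|<1$. As in that paper, we identify an immersion in a germ with its Gauss--Codazzi data.

\begin{corx}\label{cor1}
Let $k=2$, and consider the map that sends a conformal CMC $c$ immersion of $X$ in a germ of hyperbolic three-manifolds to its class $[\beta]$. For $|c|=1$ its image is the set of non-exceptional classes. For every $X$ and every $|c|\ge1$, the map is not injective and it omits some nonzero classes.
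\end{corx}

The second proves the conjecture from \cite{TT2} mentioned above. For $g=k=2$ and $x\in X$, let $\Lambda_x\subset\mathcal H^{0,1}(X,E)$ be the complex line annihilating $Q(x)$.

\begin{corx}\label{cor2}
Let $g=k=2$, $\lambda=0$ and $[\beta]\ne0$. System \eqref{sys} has no solution if $[\beta]\in\Lambda_x$ for a Weierstrass point $x$. It has a one-parameter family of solutions if $[\beta]\in\Lambda_x$ for any other point $x$. In all remaining cases it has exactly one solution.
\end{corx}

The third answers question (1) of \cite[\S1.1]{Tar}; question (2) there is answered by Theorem~\ref{A}.

\begin{corx}\label{cor3}
As $\lambda\searrow0$, the quantity $4m\int_X\|\beta_0+\db\eta_\lambda\|^2e^{mu_\lambda}dA$ tends to $\frac{4\pi}{m}\min\{d,n\}$. The limit equals $4\pi(g-1)$ if and only if $\Dcal_0$ is bounded from below.
\end{corx}

Our starting point is that, for every $k$, a multiple of $\Dcal_0$ is Donaldson's original functional (\cite{Don85}) on the Hermitian metrics of a rank two bundle, the extension defined by $[\beta]$. For $k=2$ this bundle underlies the Higgs bundle of \cite{HLT,LM}. Theorem~\ref{A} then rests on three classical facts: the convexity of Donaldson's functional, the theorem of Narasimhan--Seshadri (\cite{NS,Don83}), and the description of line subbundles by secant varieties due to Lange--Narasimhan (\cite{LN}). Li--Song--Xu (\cite{LSX}) used polystable extensions in a closely related way to study cone spherical metrics, and Heller (\cite{Hel}) used the same extension for minimal surfaces in $S^3$. When $k=2$ and $d<n$, the limit in Theorem~\ref{B}(ii) is the metric counterpart of the known limit of the $\C^*$-action on Higgs bundles (\cite{Hit,LM}). Our proof of Theorem~\ref{B}(ii) uses neither Higgs bundles nor blow-up analysis. We rewrite the functional in terms of the destabilizing subbundle, after which it suffices to compare energies.

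The paper is organized as follows. In \S\ref{back} we fix notation, eliminate the variable $\eta$ and introduce the bundle. In \S\ref{var} we compute the first and second variations and prove Theorem~\ref{A}. Theorem~\ref{B} is proved in \S\ref{asy}, and Theorem~\ref{C} in \S\ref{neg}. The corollaries are derived in \S\ref{final}.

\section{Background Material and the Rank Two Bundle}\label{back}

\subsection{Holomorphic differentials and the partial map}
We use the following conventions.
\begin{enumerate}[\bf(1)]
\item In a coordinate $z=x+iy$ we write $g_X=\varrho|dz|^2$. Then $dA=\varrho\,dx\,dy$, $\|\partial_z\|^2=\varrho$ and $\|dz\|^2=\|d\bar z\|^2=\varrho^{-1}$. The area of $X$ is $|X|=4\pi(g-1)$. Integrals of functions are taken over $X$ with respect to $dA$, and $\overline w$ is the mean value of a real function $w$.
\item For $\beta=\beta(z)\,d\bar z\otimes\partial_z^m$ and $q=q(z)dz^k$ we set $(q,\beta)=\int_X q(z)\beta(z)\,dx\,dy$ and $\ast\beta=\overline{\beta(z)}\varrho^m dz^k$. Up to a constant factor, $\ast$ is the operator $\ast_E$ of \cite{HLT}. It is an isometry, and $(q,\beta)=\int\langle q,\ast\beta\rangle$.
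\item $N=\dim_\C\Cal_k(X)=2n+g-1$, and $\Acal(u)=\int e^u$.
\item By the Moser--Trudinger inequality, for $a\in\R$ and $1\le r<\infty$ the map $u\mapsto e^{au}$ is smooth from $H^1(X)$ to $L^r(X)$. It is also \emph{compact}, by which we mean that it takes weakly convergent sequences to convergent ones.
\end{enumerate}

We need the partial minimization in $\eta$ of \cite[\S3.4]{HLT}, in a dual form. For $u\in H^1(X)$ let
\begin{equation}\label{Bu}
B(u)=\max_{q\in\Cal_k(X)}\Big\{2\Re(q,\beta_0)-\int e^{-mu}\|q\|^2\Big\}\ \ge0,
\end{equation}
and let $q(u)$ be the unique maximizer. Define
\[
I_\lambda(u)=\int\Big\{\frac14|\nabla u|^2-u+\lambda e^u\Big\}+4B(u).
\]

\begin{lem}\label{partial}
There is a smooth map $u\mapsto\eta(u)\in W^{1,p}(X,E)$ such that $e^{mu}\ast(\beta_0+\db\eta(u))=q(u)$ and
\begin{equation}\label{split}
\Dcal_\lambda(u,\eta)=I_\lambda(u)+4\int e^{mu}\|\db(\eta-\eta(u))\|^2 .
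\end{equation}
Moreover:
\begin{enumerate}[\rm(i)]
\item $I_\lambda$ is smooth and weakly lower semicontinuous on $H^1(X)$. Its gradient and its Hessian have the form $\frac12\,\mathrm{id}+{}$compact. In particular, bounded Palais--Smale sequences have convergent subsequences.
\item The critical points of $\Dcal_\lambda$ are the pairs $(u,\eta(u))$ with $I_\lambda'(u)=0$. They are the smooth solutions of \eqref{sys}.
\item For each $u$, the form $B''(u)$ is nonpositive on a subspace of real codimension at most $2N$.
\item $I_1>0$, and for $\lambda>0$ the sublevel sets of $I_\lambda$ are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The maximizer satisfies $(q,\beta_0)=\int e^{-mu}\langle q,q(u)\rangle$ for all $q\in\Cal_k(X)$. Thus $\ast^{-1}(e^{-mu}q(u))-\beta_0$ annihilates $\Cal_k(X)$. By Serre duality and elliptic regularity it equals $\db\eta(u)$ with $\eta(u)\in W^{1,p}$, and $\eta(u)$ is unique because $\deg E<0$. For $\beta=\beta_0+\db\eta$ we have $(q(u),\beta)=(q(u),\beta_0)$, so
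\[
\int e^{mu}\|\beta\|^2-B(u)=\int e^{-mu}\|e^{mu}\ast\beta-q(u)\|^2 .
\]
This is \eqref{split}.

Both $B(u)$ and $q(u)$ are smooth functions of the positive definite matrix $\big(\int e^{-mu}\langle q_i,q_j\rangle\big)$, where $\{q_i\}$ is a basis of $\Cal_k(X)$. With {\bf(4)}, this gives (i) and the smoothness of $\eta(u)$. Differentiating \eqref{Bu}, we find
\begin{align*}
B'(u)[\varphi]&=m\int e^{-mu}\|q(u)\|^2\varphi,\\
B''(u)[\varphi,\varphi]&=-m^2\int e^{-mu}\|q(u)\|^2\varphi^2+2\int e^{-mu}\|q'(u)\varphi\|^2 .
\end{align*}
The first formula, \eqref{split} and elliptic regularity give (ii). The second gives (iii), on the kernel of $q'(u)$. Finally, $e^u-u\ge\max\{1,|u|\}$, and $\lambda e^u-u\ge|u|-C_\lambda$ for $\lambda>0$. This gives (iv).
\end{proof}

\subsection{Divisors and line subbundles}
Choose a holomorphic line bundle $L$ with $L^2=E$, so that $\deg L=-n$, and give it the metric induced by $g_X$. Let $V$ be the smooth bundle $L\oplus L^{-1}$ with the holomorphic structure
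\[
\db_V(a,c)=(\db a+m\beta_0c,\ \db c).
\]
Then $0\to L\to V\to L^{-1}\to0$ is exact, and $\det V=\Ocal$. Recall that $V$ is \emph{stable} if all its holomorphic line subbundles have negative degree. It is \emph{polystable} if it is stable or is a direct sum of two line bundles of degree zero. The following lemma is essentially contained in \cite{LN}.

\begin{lem}\label{cases}
The bundle $V$ is stable if and only if $[\beta]$ is stable. If $d\le n$, then the maximal degree of a line subbundle is $n-d$. The subbundles $M$ of this degree correspond bijectively to the minimal divisors $D$, where $D$ is the divisor of $L\to V/M$. Furthermore:
\begin{enumerate}[\rm(i)]
\item If $[\beta]$ is split, then $V=M\oplus M^{-1}$ with $\deg M=0$. There are two minimal divisors if $M^2\not\cong\Ocal$, and infinitely many if $M^2\cong\Ocal$.
\item If $[\beta]$ is exceptional, then the minimal divisor is unique and $V$ is not polystable.
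\end{enumerate}
\end{lem}

\begin{proof}
The obstruction to lifting $L^{-1}(-D)\to L^{-1}$ to $V$ is the image of $[m\beta]$ in $H^1(E(D))=Q(D)^*$. So a lift exists exactly when $[\beta]$ annihilates $Q(D)$.

A line subbundle $M\ne L$ maps nontrivially to $L^{-1}$, say with divisor $D$. Hence $\deg M=n-\deg D\le n-d$. Conversely, the lift of a minimal divisor has no zero, since dividing by a zero would produce a smaller divisor. It therefore defines a subbundle of degree $n-d$. If $d\le n$ the lift is unique, because $\deg E(D)=d-2n<0$. The maps $M\to V/L$ and $L\to V/M$ have the same divisor, namely that of $L\otimes M\to\det V$.

Two distinct subbundles $M,M'$ of nonnegative degree give a nonzero map $M\otimes M'\to\det V=\Ocal$. So both have degree zero, and $V=M\oplus M'$. This proves (ii) and the first assertion in (i). The count in (i) holds because a nonzero map between line bundles of degree zero is an isomorphism.
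\end{proof}

For $\deg D=n$ we have $H^0(E(D))=0$, so the annihilator of $Q(D)$ has dimension $n$. As $D$ varies in an $n$-dimensional family, the classes with $d\le n$ fill a set of dimension at most $2n<N$. In particular, stable classes exist.

\section{First and Second Variation of the Donaldson Functional}\label{var}

\subsection{Change of subbundle}
Let $\Met$ be the space of smooth Hermitian metrics on $V$ that induce the standard metric on $\det V$. Let $M\subset V$ be any holomorphic line subbundle, and let $\ell=\deg M$. Fix a metric on $M$ with curvature $iF=\frac{2\pi\ell}{|X|}dA$. Choose a smooth splitting $V=M\oplus M^{-1}$ in which $\db_V(a,c)=(\db a+b_0c,\db c)$, with $b_0\in A^{0,1}(X,M^2)$ harmonic. Every $H\in\Met$ has the form
\begin{equation}\label{H}
|(a,c)|_H^2=e^{v/2}\|a-\zeta c\|^2+e^{-v/2}\|c\|^2
\end{equation}
for a unique real function $v$ and a unique section $\zeta$ of $M^2$, both smooth. With $b=b_0+\db\zeta$, we set
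\[
\Ecal_M(H)=\int\Big\{\frac14|\nabla v|^2+\frac{4\pi\ell}{|X|}\,v+4e^v\|b\|^2\Big\}.
\]
For $M=L$ we use the original splitting and put $(v,\zeta)=(mu,m\eta)$. This identifies $\Met$ with the set of smooth pairs $(u,\eta)$. Since $4\pi n=m|X|$, we get
\begin{equation}\label{EL}
\Ecal_L=m^2\Dcal_0 .
\end{equation}
From now on we view $\Dcal_\lambda=\Dcal_0+\lambda\Acal$ as a function on $\Met$.

A tangent vector at $H$ is a traceless $H$-selfadjoint endomorphism $s$, defined by $\dot H=H(s\,\cdot,\cdot)$. We write $\nabla$ for the Chern connection of $H$ and $F_H$ for its curvature.

\begin{pro}\label{first}
For every $M$, the derivative of $\Ecal_M$ at $H$ in the direction $s$ is $2\int_X\tr(s\,iF_H)$. Consequently $H$ is critical for $\Dcal_0$ if and only if $F_H=0$, and there is a constant $C_M$ such that
\begin{equation}\label{change}
m^2\Dcal_0=\Ecal_M-C_M\quad\text{on }\Met .
\end{equation}
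\end{pro}

\begin{proof}
In the $H$-orthogonal splitting $(a-\zeta c,\,c)$ we have
\[
\nabla=\begin{pmatrix}\nabla_M&b\\-b^*&\nabla_{M^{-1}}\end{pmatrix},\qquad
s=\begin{pmatrix}\dot v/2&-\dot\zeta\\-\dot\zeta^*&-\dot v/2\end{pmatrix}.
\]
The curvature is traceless, and the first row of $iF_H$ is $(f\,dA,\ i\nabla'b)$. Here $\nabla'$ is the $(1,0)$-part of the induced connection on $M^2$, and
\[
f=\frac{2\pi\ell}{|X|}-\frac14\Delta v+2e^v\|b\|^2 .
\]
Since $i\,dz\wedge d\bar z=2\,dx\wedge dy$, integration by parts gives $\int_X\dot\zeta^*\,i\nabla'b=-2\int e^v\langle b,\db\dot\zeta\rangle$. Therefore
\[
2\int_X\tr(s\,iF_H)=\int\big\{2f\dot v+8e^v\Re\langle b,\db\dot\zeta\rangle\big\},
\]
which is the derivative of $\Ecal_M$. The left side does not involve $M$, and $\Met$ is connected. So \eqref{change} follows from \eqref{EL}.
\end{proof}

\begin{rem}
Let $\pi_L$ be the $H$-orthogonal projection onto $L$. The computation shows that, for every $k$, system \eqref{sys} is the single equation $iF_H+\frac m2\lambda e^u(2\pi_L-\mathrm{id})\,dA=0$. For $k=2$ and $\lambda>0$ this is Hitchin's equation.
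\end{rem}

\subsection{The second variation}
We write $He^s$ for the metric $H(e^s\cdot,\cdot)$. The map $s\mapsto He^s$ is a global chart of $\Met$. In particular, any two metrics are joined by a path $H_\tau=He^{\tau s}$. We put $|s|^2=\tr(s^2)$.

\begin{pro}\label{second}
Along $H_\tau=He^{\tau s}$, with norms and connection taken with respect to $H_\tau$,
\[
m^2\frac{d^2}{d\tau^2}\Dcal_0=4\int|\db s|^2=\int|\nabla s|^2,\qquad
m^2\frac{d^2}{d\tau^2}\Acal\ge\int e^{u}|s|^2 .
\]
\end{pro}

\begin{proof}
The velocity of $H_\tau$ is $s$ at all times, so it suffices to consider $\tau=0$. The first formula is Donaldson's (\cite{Don85}). We have $\dot F=\db\nabla's$, and $\nabla's=(\db s)^*$ because $s$ is selfadjoint. By Proposition~\ref{first},
\[
m^2\frac{d^2}{d\tau^2}\Dcal_0=2\int_X\tr(s\,i\db\nabla's)=-2i\int_X\tr(\db s\wedge\nabla's)=4\int|\db s|^2 .
\]
Also $4|\db s|^2=|\nabla s|^2$ for selfadjoint $s$.

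Let $\mathbf e$ be an $H$-unit vector of $L$ at a point. Along the path, $e^u$ is multiplied by $H(e^{\tau s}\mathbf e,\mathbf e)^{2/m}$. Put $t=H(s\mathbf e,\mathbf e)$, and note that $t^2\le|s\mathbf e|_H^2=\frac12|s|^2$. The second derivative of this factor at $\tau=0$ is
\[
\frac2m\Big(\frac{|s|^2}2-t^2\Big)+\frac4{m^2}t^2\ \ge\ \frac{|s|^2}{m^2}.\qedhere
\]
\end{proof}

For $\lambda>0$ the functional $\Dcal_\lambda$ is therefore strictly convex along these paths. It has a minimum by Lemma~\ref{partial}, so we recover the theorem of \cite{HLT}.

\subsection{Proof of Theorem~\ref{A}}
By Lemma~\ref{partial} and Proposition~\ref{first}, the critical points of $\Dcal_0$ are the flat metrics in $\Met$. The theorem of Narasimhan--Seshadri (\cite{NS,Don83}) states that a holomorphic bundle of degree zero on $X$ carries a Hermitian metric with flat Chern connection if and only if it is polystable. Such a metric induces a constant metric on $\det V$, so a multiple of it lies in $\Met$. By Lemma~\ref{cases}, a critical point exists exactly when $[\beta]$ is not exceptional. By Proposition~\ref{second} it minimizes $\Dcal_0$ on $\Met$, and by density on $\V$. This proves (ii).

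Let $H$ be flat. Then $He^s$ is also a minimum if and only if the convex function $\Dcal_0(He^{\tau s})$ is constant on $[0,1]$. This happens if and only if $s$ belongs to
\[
\Ncal=\{s\text{ traceless and $H$-selfadjoint}:\ \db s=0\}=\ker\nabla .
\]
If $V$ is stable, its holomorphic endomorphisms are scalar, so $\Ncal=0$. If $V=M\oplus M^{-1}$, we take for $H$ a direct sum of flat metrics. The traceless holomorphic endomorphisms are then the constant diagonal ones if $M^2\not\cong\Ocal$, and they form $\mathfrak{sl}(2,\C)$ if $M^2\cong\Ocal$. So $\dim_\R\Ncal$ is $1$ or $3$, respectively, and (iii) follows from Lemma~\ref{cases}(i).

It remains to prove (i) for exceptional classes. We use \eqref{change} with the subbundle $M$ of degree $\ell=n-d$. If $\ell=0$, then $\Ecal_M\ge0$. If $\ell>0$, we take $\zeta=0$ and let $v$ be a constant tending to $-\infty$; then $\Ecal_M\to-\infty$. \qed

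\section{Asymptotic Behavior of the Minimizers}\label{asy}

\subsection{Continuation across $\lambda=0$}
Here we prove Theorem~\ref{B}(i). Assume that $[\beta]$ is not exceptional.

\begin{lem}
There is exactly one flat metric $H_*\in\Met$ of least area.
\end{lem}

\begin{proof}
Fix a flat $H$, and let $0\ne s\in\Ncal$. The eigenvalues of $s$ are nonzero constants of opposite sign. Its eigenbundles are parallel, so they have degree zero and $L$ is neither of them. Hence $\Acal(He^{\tau s})\to\infty$ as $\tau\to+\infty$.

The closed set $\{s\in\Ncal:\Acal(He^s)\le\Acal(H)\}$ is star-shaped about $0$ by Proposition~\ref{second}, and it contains no ray. It is therefore compact, and the least area is attained. The path joining two flat metrics consists of flat metrics, and $\Acal$ is strictly convex along it. This gives uniqueness.
\end{proof}

We now base the chart and the space $\Ncal$ at $H_*$. Fix $\alpha\in(0,1)$, and let $Y^j$ be the space of traceless $H_*$-selfadjoint endomorphisms of class $C^{j,\alpha}$. Let $G_0,G_1:Y^2\to Y^0$ be the $L^2$-gradients of $s\mapsto\Dcal_0(H_*e^s)$ and $s\mapsto\Acal(H_*e^s)$. These are smooth maps, and the zeros of $G_0+\lambda G_1$ are solutions of \eqref{sys}. We know that:
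\begin{itemize}
\item $G_0$ vanishes on $\Ncal$, and $G_0'(0)=m^{-2}\nabla^*\nabla$ has kernel $\Ncal$;
\item $G_1(0)\perp\Ncal$, by the choice of $H_*$;
\item $G_1'(0)$ is positive definite, by Proposition~\ref{second}.
\end{itemize}
For $a\in\Ncal$ and $y\in Y^2\cap\Ncal^\perp$ define
\[
\Phi(a,y,\lambda)=\int_0^1G_0'(a+\tau\lambda y)\,y\,d\tau+G_1(a+\lambda y).
\]
Then $\lambda\Phi=(G_0+\lambda G_1)(a+\lambda y)$. Let $y_0\perp\Ncal$ solve $G_0'(0)y_0=-G_1(0)$, so that $\Phi(0,y_0,0)=0$. At this point, the derivative of $\Phi$ in $(a,y)$ is
\[
(a,y)\longmapsto G_0'(0)y+G_0''(0)[a,y_0]+G_1'(0)a .
\]
Take the $L^2$-product with $a'\in\Ncal$. The first term contributes zero. By the symmetry of third derivatives, the second contributes $\langle G_0''(0)[a,a'],y_0\rangle$, which is zero because $G_0$ vanishes on $\Ncal$. The third gives a positive definite form on $\Ncal$. Since $G_0'(0)$ maps $Y^2\cap\Ncal^\perp$ isomorphically onto $Y^0\cap\Ncal^\perp$, the derivative is block triangular and invertible.

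The implicit function theorem now gives a smooth family of solutions $H_*e^{a(\lambda)+\lambda y(\lambda)}$ through $H_*$, for $|\lambda|$ small. For $\lambda>0$ they are the minimizers, by uniqueness. \qed

\subsection{Blow-up for exceptional classes}
Here we prove Theorem~\ref{B}(ii). Let $M$ be the subbundle of degree $\ell=n-d\ge0$. In the splitting $V=M\oplus M^{-1}$, write the inclusion of $L$ as $(\gamma,\sigma)$. Then $\gamma$ is smooth, and $\sigma$ is a holomorphic section of $L^{-1}M^{-1}$ with divisor $D$. Restricting \eqref{H} to $L$, we obtain
\begin{equation}\label{uv}
e^{mu/2}=e^{v/2}\|\gamma-\zeta\sigma\|^2+e^{-v/2}\|\sigma\|^2 .
\end{equation}
Put $W=\|\sigma\|^{4/m}$. The Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
\Delta\log W=\frac{8\pi}m\Big(\sum d_x\delta_x-\frac d{|X|}\Big).
\end{equation}

We rescale by setting
\[
\epsilon=\lambda^{m\nu},\qquad w=v-\log\epsilon,\qquad U=u+\nu\log\lambda .
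\]
Then \eqref{uv} and \eqref{change} become
\begin{gather}
e^U=\big(\epsilon e^{w/2}\|\gamma-\zeta\sigma\|^2+e^{-w/2}\|\sigma\|^2\big)^{2/m}\ \ge\ We^{-w/m},\label{U}\\
m^2\Dcal_\lambda+C_M-4\pi\ell\log\epsilon=\int\Big\{\frac14|\nabla w|^2+\frac{4\pi\ell}{|X|}w+4\epsilon e^w\|b\|^2+m^2\lambda^{1-\nu}e^U\Big\}.\label{resc}
\end{gather}
Let $w_\lambda$, $b_\lambda$, $U_\lambda$ be the quantities attached to the minimizer, and let $e_\lambda$ be the minimum of \eqref{resc}. In Steps 1 and 2 we find a continuous function $w_0$ such that
\begin{equation}\label{goal}
w_\lambda\to w_0\ \text{ in }H^1(X),\qquad \int\big(e^{U_\lambda}-We^{-w_\lambda/m}\big)\to0 .
\end{equation}
We then put $U_0=\log W-w_0/m$. The metric $e^{U_0}g_X$ has the stated cone angles.

\emph{Step 1: the case $d<n$.} Here $\nu=1$ and $\ell>0$. Consider
\[
P(w)=\int\Big\{\frac14|\nabla w|^2+\frac{4\pi\ell}{|X|}w+m^2We^{-w/m}\Big\}.
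\]
Since $\log W$ is integrable, Jensen's inequality gives $\int We^{-w/m}\ge\kappa e^{-\overline w/m}$ for some $\kappa>0$. So $P$ is coercive on $H^1(X)$, and it is strictly convex. It has a unique minimizer $w_0$. Every minimizing sequence converges to $w_0$ weakly, with convergence of the Dirichlet integrals, and hence strongly.

Test \eqref{resc} with a fixed smooth $w$ and $\zeta=0$. The value tends to $P(w)$ as $\lambda\searrow0$, so $\limsup e_\lambda\le\min P$. On the other hand,
\[
e_\lambda\ge P(w_\lambda)+m^2\int\big(e^{U_\lambda}-We^{-w_\lambda/m}\big),
\]
and the last integrand is nonnegative by \eqref{U}. This proves \eqref{goal}. It also shows that $e_\lambda\to\min P$, which is the stated expansion of $\min\Dcal_\lambda$.

The minimizer satisfies $\frac12\Delta w_0=\frac{4\pi\ell}{|X|}-me^{U_0}$, so it is continuous. By \eqref{PL} and $8\pi(d+\ell)=2m|X|$,
\begin{equation}\label{hyp}
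\Delta U_0+2-2e^{U_0}=\frac{8\pi}m\sum d_x\delta_x .
\end{equation}
Hence $e^{U_0}g_X$ is hyperbolic away from $D$.

\emph{Step 2: the case $d=n$.} Here $\ell=0$ and $\lambda^{1-\nu}=\epsilon=\lambda^{m/k}$. Since $V$ is not polystable, $b_0\ne0$. Therefore
\[
p(t)=4e^t\int\|b_0\|^2+m^2e^{-t/m}\int W
\]
is a proper, strictly convex, positive function of $t\in\R$. Let $t_0$ be its minimum point. Testing \eqref{resc} with $w\equiv t_0$ and $\zeta=0$ gives $e_\lambda\le\epsilon(p(t_0)+o(1))$. In particular $\nabla w_\lambda\to0$ in $L^2$, and so $e^{a(w_\lambda-\overline w_\lambda)}\to1$ in $L^1$ for every $a\in\R$.

As $b_0$ is harmonic,
\[
\Big(\int\|b_0\|^2\Big)^2=\Big|\int\langle b_\lambda,b_0\rangle\Big|^2\le\int e^{w_\lambda}\|b_\lambda\|^2\int e^{-w_\lambda}\|b_0\|^2 .
\]
It follows that
\[
p(t_0)+o(1)\ \ge\ \frac{e_\lambda}\epsilon\ \ge\ (1-o(1))\,p(\overline w_\lambda)+m^2\int\big(e^{U_\lambda}-We^{-w_\lambda/m}\big).
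\]
Hence $\overline w_\lambda\to t_0$, and \eqref{goal} holds with $w_0\equiv t_0$. Also $e_\lambda/\epsilon\to p(t_0)$. Since $\inf\Ecal_M=0$, we have $m^2\inf\Dcal_0=-C_M$, and the expansion of $\min\Dcal_\lambda$ follows with $C'=p(t_0)/m^2$. By \eqref{PL},
\begin{equation}\label{flat}
\Delta U_0+2=\frac{8\pi}m\sum d_x\delta_x ,
\end{equation}
so $e^{U_0}g_X$ is flat away from $D$.

\emph{Step 3: convergence.} By \eqref{U} and \eqref{goal}, $e^{U_\lambda}\to e^{U_0}$ in $L^1$. So $U_\lambda\to U_0$ in measure, and the positive part of $U_\lambda$ is bounded in $L^2$. The negative part is bounded in $L^2$ by \eqref{U}. Thus $U_\lambda\to U_0$ in $L^1$.

The first equation of \eqref{sys} reads
\begin{equation}\label{Ueq}
\Delta U_\lambda+2-2\lambda^{1-\nu}e^{U_\lambda}=f_\lambda,\qquad f_\lambda=8m\|\beta_0+\db\eta_\lambda\|^2e^{mu_\lambda}\ge0 .
\end{equation}
We pass to the limit in the sense of distributions and compare with \eqref{hyp} or \eqref{flat}. This gives $f_\lambda\,dA\rightharpoonup\frac{8\pi}m\sum d_x\delta_x$. Since $f_\lambda\ge0$, the convergence holds in the sense of measures.

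Since $\Delta U_\lambda\ge-2$ and $U_\lambda$ is bounded in $L^1$, the mean value inequality bounds $U_\lambda$ from above, uniformly. Write $f_\lambda=\|\tilde q_\lambda\|^2e^{-mU_\lambda}$, where $\tilde q_\lambda=\sqrt{8m\epsilon}\,q(u_\lambda)\in\Cal_k(X)$. On a closed disc that misses $D$ we have $\int f_\lambda\to0$, and hence $\int\|\tilde q_\lambda\|^2\to0$ there. This integral is the square of a norm on the finite dimensional space $\Cal_k(X)$, so $\tilde q_\lambda\to0$ in $C^\infty(X)$.

By \eqref{U}, $e^{-mU_\lambda}\le\|\sigma\|^{-4}e^{w_\lambda}$, which is bounded in $L^2$ on compact subsets of $X\setminus\supp D$. So \eqref{Ueq} bounds $U_\lambda$ locally in $H^2$ there, and Schauder estimates then bound all its derivatives. Therefore $U_\lambda\to U_0$ in $C^\infty_{\rm loc}(X\setminus\supp D)$. \qed

\section{Negative $\lambda$, Morse Index and a Second Critical Point}\label{neg}

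\subsection{The mountain pass}
For $\lambda<0$ there is no evident bound on the Palais--Smale sequences of $I_\lambda$. We work instead with a perturbed functional, and we control its critical points through their Morse index. We use two known results.

\begin{theorem}[Lazer--Solimini \cite{LS}; see also {\cite[Chapter 10]{Gho}}]\label{LS}
Let $J$ be a $C^2$ functional on a Hilbert space. Suppose that $J$ satisfies the Palais--Smale condition and that its Hessian is Fredholm at every critical point. Let $c_*=\inf_\Gamma\max_\Gamma J$, where $\Gamma$ ranges over the paths joining two given points $u_0,u_1$. If $c_*>\max\{J(u_0),J(u_1)\}$, then $J$ has a critical point at level $c_*$ with Morse index at most one.
\end{theorem}

\begin{theorem}[Korevaar \cite{Kor}]\label{Kor}
There is a universal constant $C$ with the following property. For every smooth metric on a closed orientable surface of genus $g$, the Laplace eigenvalues $0=\mu_0<\mu_1\le\cdots$ satisfy $\mu_j\cdot\mathrm{Area}\le C(g+1)j$.
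\end{theorem}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
\emph{Step 1: the local minimum.} Let $u_0$ be the minimizer of $I_0$, and let $c_0=I_0(u_0)$. The Hessian $I_0''(u_0)$ is nonnegative and has the form $\frac12\mathrm{id}+{}$compact. Its kernel consists of smooth functions, by elliptic regularity.

For smooth $\varphi\ne0$, the path $(u_0+\tau\varphi,\eta(u_0+\tau\varphi))$ lies in $\Met$ and has velocity $s\ne0$. At a critical point, the second derivative along a path depends only on its velocity. So Proposition~\ref{second} gives $m^2I_0''(u_0)[\varphi,\varphi]=\int|\nabla s|^2$, which is positive because $\Ncal=0$. Thus $I_0''(u_0)$ is coercive.

Consequently there are $r,a>0$ such that $I_0\ge c_0+3a$ on the sphere $\Sigma=\{\|u-u_0\|_{H^1}=r\}$. Fix $\lambda<0$ so close to $0$ that $I_\lambda\ge c_0+2a$ on $\Sigma$. Since $I_\lambda(u_0)<c_0$, the minimum of $I_\lambda$ on the closed ball is attained in the interior, at a level below $c_0$. By \eqref{split} it gives a local minimum of $\Dcal_\lambda$.

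\emph{Step 2: a perturbed functional.} Since $\db$ is locally solvable, $[\beta]$ has a smooth representative $\beta_1$ that vanishes on a disc. Let $\psi\ge0$ be smooth, nonzero and supported in that disc. By \eqref{split}, $B(\tau\psi)\le\int\|\beta_1\|^2$, and hence $I_\lambda(\tau\psi)\to-\infty$ as $\tau\to+\infty$. Fix $u_1=\tau\psi$ outside the ball, with $I_\lambda(u_1)<c_0$. For $\epsilon>0$ put
\[
J=I_\lambda-\epsilon I_1^2=I_1-\epsilon I_1^2-(1-\lambda)\Acal .
\]
For small $\epsilon$ we have $J\ge c_0+a$ on $\Sigma$. So the mountain pass level $c_*$ of $J$ lies in $[c_0+a,c_1]$, where $c_1$ is the maximum of $I_\lambda$ on the segment $[u_0,u_1]$. With $\theta=2\epsilon I_1(u)>0$ we have
\[
J'=(1-\theta)I_1'-(1-\lambda)\Acal',\qquad
J''=(1-\theta)I_1''-(1-\lambda)\Acal''-2\epsilon\,I_1'\otimes I_1' .
\]

Let $u_j$ be a Palais--Smale sequence for $J$. As $J\le I_1-\epsilon I_1^2$, the numbers $I_1(u_j)$ are bounded, so $u_j$ is bounded. Along a subsequence, $u_j\rightharpoonup u$ and $\theta_j\to\theta$. If $\theta=1$, then $\Acal(u_j)=\Acal'(u_j)[1]\to0$, which contradicts $\Acal(u_j)\to\Acal(u)>0$. So $\theta\ne1$, and $u_j$ converges strongly by Lemma~\ref{partial}(i). In particular $\theta\neq1$ at every critical point, and there $J''=\frac{1-\theta}2\mathrm{id}+{}$compact is Fredholm.

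Theorem~\ref{LS} now gives a critical point $u^\epsilon$ of $J$ at level $c_*$, with index at most one. At this point $\theta<1$, since otherwise the index would be infinite.

\emph{Step 3: bounds independent of $\epsilon$.} Put $\lambda'=1-\frac{1-\lambda}{1-\theta}\le\lambda$. Then $I_{\lambda'}'(u^\epsilon)=0$, so $u^\epsilon$ is smooth. Moreover $J''\le(1-\theta)I_{\lambda'}''$ at $u^\epsilon$, so $I_{\lambda'}''(u^\epsilon)$ has index at most one. By Lemma~\ref{partial}(iii), the form
\[
\varphi\longmapsto\int\Big\{\frac12|\nabla\varphi|^2-|\lambda|e^{u^\epsilon}\varphi^2\Big\}
\]
dominates $I_{\lambda'}''(u^\epsilon)$ on a subspace of codimension at most $2N$. Its index is therefore at most $2N+1$. This means that $\mu_{2N+1}\ge2|\lambda|$ for the metric $e^{u^\epsilon}g_X$. By Theorem~\ref{Kor}, $\Acal(u^\epsilon)$ is bounded independently of $\epsilon$.

Since $\theta<1$, we also have
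\[
\tfrac12I_1(u^\epsilon)\le I_1(u^\epsilon)-\epsilon I_1(u^\epsilon)^2\le c_1+(1-\lambda)\Acal(u^\epsilon).
\]
So $u^\epsilon$ is bounded in $H^1(X)$, and $\theta\to0$ as $\epsilon\to0$. It follows that $I_\lambda'(u^\epsilon)\to0$, while $I_\lambda(u^\epsilon)\ge c_0+a$. By Lemma~\ref{partial}(i), a subsequence converges to a critical point of $I_\lambda$ at level at least $c_0+a$. It differs from the one found in Step~1.
\end{proof}

\subsection{Two obstructions for $k=2$}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
Let $M$ be a subbundle of degree $\ell\ge0$, and let $H\in\Met$ be a critical point of $\Dcal_\lambda$, with coordinates $(v,\zeta)$. Formula \eqref{uv} holds for this $M$, with $m=1$. By \eqref{change}, the value of $\Dcal_\lambda$ at $(v+\tau,\zeta)$ is
\[
h(\tau)=\mathrm{const}+4\pi\ell\tau+Re^\tau+\lambda Se^{-\tau},\qquad S=\int e^{-v}\|\sigma\|^4>0,
\]
for some $R\in\R$. As $h'(0)=0$, we get $h''(0)=-4\pi\ell+2\lambda S<0$. So $H$ is not a local minimum.
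\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(iii)]
Let $(u,\eta)$ solve \eqref{sys}. Put $\beta=\beta_0+\db\eta$ and $q=e^u\ast\beta$, and let
\[
T=\int e^u\|\beta\|^2=\int e^{-u}\|q\|^2=(q,\beta).
\]
By the Cauchy--Schwarz inequality, $T\le\|[\beta]\|_T\int\|q\|\le\|[\beta]\|_T\,T^{1/2}\Acal(u)^{1/2}$. Hence $T\le\|[\beta]\|_T^2\Acal(u)$. Integrating the first equation of \eqref{sys}, we find
\[
0<|X|=\lambda\Acal(u)+4T\le\big(\lambda+4\|[\beta]\|_T^2\big)\Acal(u).\qedhere
\]
\end{proof}

\section{Final Remarks}\label{final}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Here $n=1$, $d\ge1$, and each $Q(x)$ is a hyperplane of the three-dimensional space $\Cal_2(X)$. So $[\beta]$ is stable unless it lies on some $\Lambda_x$. For $y\ne x$, we have $\Lambda_y=\Lambda_x$ if and only if $\dim Q(x+y)=2$. By Riemann--Roch, this happens if and only if $x+y$ is a canonical divisor. The minimal divisors of a nonzero class in $\Lambda_x$ are therefore $x$ and its image under the hyperelliptic involution. They coincide exactly at the Weierstrass points, and Theorem~\ref{A} applies.
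\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $|c|=1$. The image is given by Theorem~\ref{A}. Nonzero exceptional classes exist by Corollary~\ref{cor2} if $g=2$. If $g\ge3$, any class with $d=1$ is exceptional.

Split classes exist as well. Write the divisor of a holomorphic one-form with simple zeros as $D+D'$, with $\deg D=\deg D'=g-1$, and put $M=L^{-1}(-D)$. The canonical sections of $L^{-1}M\cong\Ocal(D')$ and $L^{-1}M^{-1}\cong\Ocal(D)$ have no common zero. So they embed $L$ in $M\oplus M^{-1}$, and the class of this extension is split. By Theorem~\ref{A}(iii), the map is not injective.

Let $|c|>1$. By Theorem~\ref{C}(i) and \eqref{scale}, large multiples of a stable class have at least two preimages. By Theorem~\ref{C}(iii), classes with $4\|[\beta]\|_T^2\le c^2-1$ have none.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
For exceptional classes this is contained in Theorem~\ref{B}(ii). Otherwise $\lambda\Acal(u_\lambda)\to0$ by Theorem~\ref{B}(i), and integrating the first equation of \eqref{sys} gives the limit $|X|=4\pi n/m$. The last assertion follows from Theorem~\ref{A}(i).
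\end{proof}

\begin{rem}\label{example}
The failure of uniqueness at $\lambda=0$ can be checked by hand. Let $g=k=2$, and let $\omega$ be a holomorphic one-form with distinct zeros $x,x'$. Let $f$ be harmonic on $X\setminus\{x,x'\}$, with $f=\log|z|$ near $x$ and $f=-\log|z|$ near $x'$ in suitable coordinates. For $\tau\in\R$ put
\[
e^{u^\tau}g_X=\cosh^2(f+\tau)\,|\omega|^2,\qquad \beta^\tau=\omega^{-1}\,\db\tanh(f+\tau).
\]
Both extend smoothly to $X$, and the metric is nondegenerate. Its curvature is $-4\|\beta^\tau\|^2$, and $e^{u^\tau}\ast\beta^\tau=\omega\,\partial f$ is holomorphic. These are the two equations of \eqref{sys} with $\lambda=0$. Finally, $\beta^\tau-\beta^0$ is $\db$ of the smooth vector field $\omega^{-1}(\tanh(f+\tau)-\tanh f)$. So all these solutions belong to the same class. The family is the L\'opez--Ros deformation (\cite{LR}) of the associated minimal surface in $\R^3$.
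\end{rem}

Two questions about $\lambda<0$ are left open. First, we do not know whether every nonzero exceptional class admits a solution for small $|\lambda|$. By Theorem~\ref{A}, such solutions could not converge as $\lambda\nearrow0$, and for $k=2$ they could not be local minima. Second, for $k=2$ and a non-exceptional class, we have existence for $\lambda>-\lambda_0$ and non-existence for $\lambda\le-4\|[\beta]\|_T^2$. We do not know what happens in between.

\end{document}
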